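\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vh}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}

\title[Uniform extension of definable Whitney jets by smoothing]
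{Uniform extension of definable Whitney jets by smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Parusi\'nski and Rainer: in any o-minimal
expansion of the real field, Whitney jets of class $C^{m,\om}$ that form a
definable bounded family have extensions that form a definable bounded family.
The extension is obtained by smoothing the field of Taylor polynomials taken at
nearest points. The smoothing is definable and obeys the same estimates as a
convolution. Its construction needs only cell decomposition and its standard
consequences; no $\Lambda_p$-regular or $L$-regular cells occur. The extension
does not depend on $\om$, and it serves for jets of class $C^m$ as well.
\end{abstract}

\maketitle

\section{Introduction}

We work in an arbitrary o-minimal expansion of the real field, to which the word
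\emph{definable} always refers. The few facts about such structures that we need
are listed in Section~\ref{ssec:families}; general references are
\cite{vdD,vdDM}.

Whitney's extension theorem \cite{W} has the following definable counterpart,
proved by Kurdyka and Paw{\l}ucki \cite{KP97,KP14} and by
Thamrongthanyalak~\cite{Th}.

\begin{theorem}\label{thm:Cm}
Suppose that $F$ is a definable Whitney jet of class $C^m$ on a closed set
$E\subseteq\R^n$ and that $p\ge m$ is an integer. Then $F$ is the jet of a
definable function in $C^m(\R^n)\cap C^p(\R^n\setminus E)$.
\end{theorem}

Parusi\'nski and Rainer \cite[Theorem 1.3]{PR} showed that a modulus of
continuity can be preserved, with bounds that are uniform in parameters.

\begin{theorem}\label{thm:main}
Fix integers $p\ge m\ge0$ and a modulus of continuity $\om$, not necessarily
definable. Suppose that $(F_a)_{a\in A}$ is a definable bounded family of Whitney
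jets of class $C^{m,\om}$ on closed sets $E_a\subseteq\R^n$. Then there is a
definable bounded family $(f_a)_{a\in A}$ in $C^{m,\om}(\R^n)$ such that each
$f_a$ extends $F_a$ and is $C^p$ on $\R^n\setminus E_a$.
\end{theorem}

The terminology is explained in Section~\ref{sec:jets}. The purpose of this paper
is to give a simpler proof of Theorem~\ref{thm:main}. We confine the o-minimal
part of the argument to a statement in which neither jets nor moduli of
continuity appear.

\begin{theorem}\label{thm:smooth}
Let $(E_a)_{a\in A}$ be a definable family of nonempty closed subsets of $\R^n$,
and put $\Om_a:=\R^n\setminus E_a$ and $\de_a(x):=d(x,E_a)$. Let $p\in\N$. For
every definable family of maps $g_a:\Om_a\to\R^q$ there are a definable family of
$C^p$-maps $\tilde g_a:\Om_a\to\R^q$ and a constant $C>0$ such that
\begin{equation}\label{eq:smooth}
 |\p^\al(\ell\circ\tilde g_a)(x)|
 \le C\,\de_a(x)^{-|\al|}\sup_{B(x,\de_a(x)/2)}|\ell\circ g_a|
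\end{equation}
for all $a\in A$, $x\in\Om_a$, $|\al|\le p$, and all affine functions
$\ell:\R^q\to\R$.
\end{theorem}

The maps $g_a$ may be discontinuous. Inequality \eqref{eq:smooth} is what one
would get from a convolution at scale $\de_a(x)$, an operation that need not
preserve definability. We apply the theorem to the map that sends $y$ to the
Taylor polynomial of $F_a$ at a point of $E_a$ nearest to $y$, and we let
$f_a(x)$ be the value at $x$ of the polynomial $\tilde g_a(x)$. Whitney's
classical estimates then prove Theorem~\ref{thm:main}. It matters that
\eqref{eq:smooth} holds for all $\ell$ at once, because the functions $\ell$ that
we need vary with $x$.

The proof of Theorem~\ref{thm:smooth} has two ingredients:
\begin{enumerate}
\item \emph{A derivative bound at one point of each ball}
(Lemma~\ref{lem:point}). It follows from the mean value theorem and a volume
count. By connectedness, the bound can then fail only close to the boundary of
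the set where it holds, and this boundary has smaller dimension.
\item \emph{Gluing by induction on dimension} (Section~\ref{ssec:proof}). Near a
graph of bounded slope we replace $g_a$ by its values on the graph. Whatever goes
wrong happens near a set of smaller dimension, where it is multiplied by zero.
So the graphs need no further regularity, and their domains may be arbitrary
definable open sets.
\end{enumerate}

Let us compare this with earlier work. The proof in \cite{PR} follows the scheme
of \cite{KP97,KP14,Th}. It constructs uniform $\Lambda_p$-stratifications from
the $L$-regular decompositions of \cite{KPa} and from Gromov's inequality
\cite{G}. It then extends the jet one stratum at a time, using pullback and
cutoff results for $C^{m,\om}$-jets adapted from Paw{\l}ucki \cite{P}. Recently
Kocel-Cynk, Paw{\l}ucki, and Valette \cite{KPV26} simplified this scheme for
Theorem~\ref{thm:Cm}, that is, without parameters or a modulus of continuity.
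Their proof keeps the $\Lambda_p$-stratifications, the pullback of jets along
$\Lambda_p$-regular maps, and the induction over the strata of $E$, and it takes
its cutoff functions from \cite{KPV24}. We use none of these results. In
particular, the set $E_a$ is never decomposed and no jet is pulled back.

The closest precursor of Theorem~\ref{thm:smooth} is the approximation theorem
for real-valued Lipschitz functions in \cite[Theorem 1.3]{KPV24}, which is proved
by means of $\Lambda_p$-stratifications. The neighborhoods, the cutoff, and the
inductive gluing in (2) appear in \cite[Proposition 3.9]{KPV24}, and the use of
values on a graph in \cite[Section 4]{KPV24}. What we add is the estimate
\eqref{eq:smooth} for arbitrary definable maps, which makes all further work on
jets classical, and the argument (1), which makes the stratification unnecessary.
The one-variable estimate behind (1) is familiar from proofs of the
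Yomdin--Gromov lemma; see \cite[Lemma 11]{BN}. Our extension is not linear in the
jet, and, as in \cite{PR}, the constants depend on the given family.

Section~\ref{sec:smooth} contains the proof of Theorem~\ref{thm:smooth}.
Section~\ref{sec:jets} fixes the terminology on jets, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In
Section~\ref{sec:further} we read off from that proof the variants with varying
modulus, with local hypotheses, and for the class $C^m$.

\subsection*{Notation}
We have $0\in\N$ and $n\ge1$. Balls $B(x,r)$ are open and Euclidean, and $d(x,X)$
is the distance from $x$ to $X$. We agree that $d(x,\emptyset)=\infty$ and
$\dim\emptyset=-1$. For $X\subseteq\R^k$ we distinguish the frontier
$\p X:=\ol X\setminus X$ from the boundary
$\bd X=\p X\cup\p(\R^k\setminus X)$. If $\la$ is a linear form, $\la h$ stands
for $\la\circ h$. An inequality with an infinite supremum on its right-hand side
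is regarded as true. The symbol $\lesssim$ means $\le$ up to a positive constant
factor. This factor may depend on $n$, $m$, $p$, and the definable families under
consideration, but never on the parameter $a$, on points, on linear or affine
forms, or on $\om$.

\section{Uniform definable smoothing}\label{sec:smooth}

\subsection{Definable families}\label{ssec:families}

Let $A\subseteq\R^N$ be definable. Sets $X_a\subseteq\R^n$, $a\in A$, form a
\emph{definable family} if their \emph{total set} $\{(a,x):a\in A,\ x\in X_a\}$
is definable; some $X_a$ may be empty. Maps form a definable family if their
graphs do. We use the following standard facts; see
\cite[Chapters 3, 4, and 7]{vdD} and \cite[Section 4]{vdDM}.
\begin{itemize}
\item[(O1)] A definable subset of $\R^N\times\R^n$ is a finite union of
$C^1$-cells. The nonempty fibers over $\R^N$ of such a cell are $C^1$-cells in
$\R^n$, all of the same dimension.
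\item[(O2)] A definable map on an open subset of $\R^k$ is $C^p$ outside a
relatively closed definable set of dimension $<k$. Such a set has Lebesgue
measure zero.
\item[(O3)] In a definable family of subsets of $\R$, the number of connected
components is bounded.
\item[(O4)] Definable maps do not increase dimension, and $\dim\p X<\dim X$ for
definable $X\ne\emptyset$. Hence $\dim\bd X<k$ for definable $X\subseteq\R^k$.
\end{itemize}

In the proofs we omit the index $a$. Every set or map that we construct comes
from (O1), applied to a total set, or is given by a first-order formula in $a$
and in earlier objects. It is therefore a member of a definable family.

\subsection{A derivative bound at one point of each ball}

\begin{lemma}\label{lem:point}
Let $h_a:U_a\to\R^q$, $a\in A$, be a definable family of maps on open sets
$U_a\subseteq\R^k$, and let $p\in\N$. There is $K>0$ such that, for all $a\in A$,
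every ball $D=B(u_0,r)\subseteq U_a$ contains a point $u$ near which $h_a$ is
$C^p$ and at which
\[
 |\p^\al(\la h_a)(u)|\le K\,r^{-|\al|}\sup_D|\la h_a|
\]
for all $|\al|\le p$ and all linear forms $\la$ on $\R^q$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. The maps $u\mapsto h_a(u_0+ru)$ form a
definable family with parameter $(a,u_0,r)$. Thus we may assume that $D$ is the
unit ball. By (O2), the open set $W$ of points of $D$ near which $h$ is $C^p$ has
full measure in $D$.

For $e=\la h$, $t\ge1$, $|\al|<p$, and $1\le i\le k$, consider the set
\[
 \{u\in W:\ |\p^\al e(u)|\le t^{|\al|},\ \ |\p_i\p^\al e(u)|>t^{|\al|+1}\}.
\]
By (O3), it meets each line parallel to the $i$-th axis in at most $\nu$
intervals or points, where $\nu$ is independent of $a$, $\la$, $t$, and the line.
By the mean value theorem, each of these intervals has length at most $2/t$. Let
$Z(e,t)$ be the union of these sets over $\al$ and $i$. Fubini's theorem gives
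$\vol Z(e,t)\le C/t$, with $C$ independent of $a$, $\la$, and $t$. Fix $t\ge1$
such that $qC/t<\vol D$. If $|e|\le1$ on $D$, then induction on $|\al|$ shows
that
\begin{equation}\label{eq:outside}
 |\p^\al e|\le t^{|\al|}\quad\text{on }W\setminus Z(e,t),\qquad|\al|\le p.
\end{equation}

Now fix $a$. The functions $\la h$ that are bounded on $D$ form a vector space of
dimension $s\le q$, which we equip with the norm $\sup_D|\cdot|$. Choose unit
vectors $e_1,\dots,e_s$ in this space whose determinant, relative to some basis,
has maximal absolute value (an Auerbach basis). By Cramer's rule, each element
$e$ of the space is of the form $\sum_jc_je_j$ with $|c_j|\le\sup_D|e|$. By the
choice of $t$, there is a point $u\in W$ outside all the sets $Z(e_j,t)$. At this
point \eqref{eq:outside} yields $|\p^\al e(u)|\le q\,t^p\sup_D|e|$. So we can
take $K=q\,t^p$.
\end{proof}

\subsection{Graphs of bounded slope}

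\begin{definition}[Patches]\label{def:patch}
A \emph{$k$-patch} in $\R^n$ is a set $z(U)$, where $U\subseteq\R^k$ is open,
$z(u)=(u,\vh(u))$, and $\vh:U\to\R^{n-k}$ is a $C^1$-map with
$|\p_i\vh_j|\le1$ for all $i,j$.
\end{definition}

Thus an $n$-patch is an open set, and a $0$-patch has at most one point. All
entries of the Jacobian matrix $Dz$ lie in $[-1,1]$, so $z$ is $n$-Lipschitz on
every segment contained in $U$. The next lemma is well known.

\begin{lemma}\label{lem:patch}
A definable family of sets $X_a\subseteq\R^n$ of dimension $\le k$, where
$0\le k\le n$, is the union of finitely many definable families, each of which
consists either of sets of dimension $<k$ or, after a permutation of the
coordinates independent of $a$, of $k$-patches.
\end{lemma}

\begin{proof}
By (O1), we may assume that every nonempty $X$ is a $k$-dimensional $C^1$-cell.
This settles the cases $k=0$ and $k=n$. In general, write a basis of the tangent
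space $T_xX$ as an $n\times k$ matrix. Its $k\times k$ minors are determined by
$x$ up to a common nonzero factor. For $I\subseteq\{1,\dots,n\}$ with $|I|=k$,
let $X^I$ be the set of $x\in X$ at which the minor with rows $I$ has maximal
absolute value. These definable sets cover $X$.

Fix $I$, permute the coordinates so that $I=\{1,\dots,k\}$, and apply (O1) to the
total set of $X^I$. Let $S\subseteq X^I$ be a $k$-dimensional fiber of one of the
cells. Its tangent spaces are those of $X$, so they project isomorphically onto
$\R^k$. Hence the projection $U$ of $S$ to $\R^k$ is open, and the cell $S$ is
the graph of a $C^1$-map $\vh$ on $U$. The minor of $Dz$ with rows $I$ equals
$1$, and each $\p_i\vh_j$ is, up to sign, another minor of $Dz$. Therefore
$|\p_i\vh_j|\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}\label{ssec:proof}

Put $B_x:=B(x,\de(x)/2)$ for $x\in\Om$, and
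\[
 G(y):=(1,y,\de(y),g(y))\in V:=\R\times\R^n\times\R\times\R^q,\qquad y\in\Om.
\]
We call a map $H:\Om\to V$ \emph{controlled} on a set $\Om'\subseteq\Om$ if it is
$C^p$ near each point of $\Om'$ and
\[
 |\p^\al(\la H)(x)|\lesssim\de(x)^{-|\al|}\sup_{B_x}|\la G|,
 \qquad x\in\Om',\ |\al|\le p,\ \la\in V^*.
\]
The first component $H_0$ of $H$ then satisfies
$|\p^\al H_0|\lesssim\de^{-|\al|}$ on $\Om'$. So, by the Leibniz rule, if $H$ and
$\Psi$ are controlled on $\Om'$, then so is
\[
 H\star\Psi:=H+(1-H_0)\Psi.
\]
Note that $(H\star\Psi)_0=1$ wherever $H_0=1$ or $\Psi_0=1$.

For $X\subseteq\R^n$ and $\ep>0$ consider the open set
\[
 N_\ep(X):=\{x\in\Om:d(x,X)<\ep\,\de(x)\},
\]
and let $\ep_k:=(12n^2)^{-k-2}$. We prove the following for $k=-1,0,\dots,n$.

\smallskip\noindent
$(\mathbf I_k)$ \emph{For every definable family of sets $X\subseteq\R^n$ of
dimension $\le k$ there is a definable family of maps $H:\Om\to V$, controlled on
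$\Om$, such that $H_0=1$ on $N_{\ep_k}(X)$.}
\smallskip

The theorem follows from $(\mathbf I_n)$ with $X=\Om$. Indeed, then $H_0\equiv1$.
Let $\tilde g$ be the $\R^q$-component of $H$. Given $\ell=c+\mu$ with $c\in\R$
and $\mu$ linear, the linear form $\la(v_0,v_1,v_2,v_3):=cv_0+\mu(v_3)$ on $V$
satisfies $\la G=\ell\circ g$ and $\la H=\ell\circ\tilde g$. This gives
\eqref{eq:smooth}.

For $(\mathbf I_{-1})$ take $H=0$. Let $k\ge0$, assume $(\mathbf I_{k-1})$, and
write
\[
 \ep:=\ep_k,\qquad\ep':=\ep_{k-1}=12n^2\ep\le\tfrac1{12}.
\]
Since $N_\ep(X)=N_\ep(X\cap\Om)$, we may assume that $X\subseteq\Om$. Since
$N_\ep(X\cup X')=N_\ep(X)\cup N_\ep(X')$, the operation $\star$ takes care of
finite unions. By Lemma~\ref{lem:patch} and $(\mathbf I_{k-1})$, we may therefore
assume that $X=z(U)$ is a $k$-patch. We write points of $\R^n$ as
$x=(u,w)\in\R^k\times\R^{n-k}$.

\subsubsection*{The exceptional set}
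Let $K$ be the constant of Lemma~\ref{lem:point} for $h:=G\circ z$. Let $U^*$ be
the definable set of all $u\in U$ near which $h$ is $C^p$ and for which, with
$y=z(u)$,
\[
 |\p^\al(\la h)(u)|\le K\,(\ep\,\de(y))^{-|\al|}\sup_{B(y,\de(y)/4)}|\la G|,
 \qquad|\al|\le p,\ \la\in V^*.
\]
By (O4), the set
\[
 Y:=\p X\cup z(U\cap\bd U^*)
\]
has dimension $<k$.

\begin{claim*}
If $x=(u,w)\in N_{6n\ep}(X)\setminus N_{\ep'}(Y)$, then $u\in U^*$ and
\begin{gather}
 \de(z(u))\ge\tfrac{11}{12}\de(x),\qquad|x-z(u)|\le2n\,d(x,X),\label{eq:close}\\
 |\p^\al(\la h)(u)|\lesssim\de(x)^{-|\al|}\sup_{B_x}|\la G|,
 \qquad|\al|\le p,\ \la\in V^*.\label{eq:good}
\end{gather}
\end{claim*}

\begin{proof}
Put $r:=6n\ep\,\de(x)$. The ball $B':=B(x,2nr)=B(x,\ep'\de(x))$ does not meet
$Y$. As $\ep'\le\frac1{12}$ and $\de$ is $1$-Lipschitz, every $y\in B'$ satisfies
\begin{equation}\label{eq:balls}
 \tfrac{11}{12}\de(x)\le\de(y)\le\tfrac{13}{12}\de(x),\qquad
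 \ep\,\de(y)\le r,\qquad
 B'\subseteq B(y,\de(y)/4)\subseteq B_x.
\end{equation}
Take any $u_0\in U$ with $|x-z(u_0)|<r$, and let $D:=B(u_0,r)\subseteq\R^k$. Then
$u\in D$.

We have $D\subseteq U$. Otherwise a point $u_1$ of $\R^k\setminus U$ nearest to
$u_0$ lies in $D$. The map $z$ is $n$-Lipschitz on $[u_0,u_1)$, so along this
segment it has a limit $y_1$ at $u_1$, and $|x-y_1|<r+nr\le2nr$. Since $y_1$
projects to $u_1\notin U$, we get $y_1\in B'\cap\p X$, a contradiction.

It follows that $z$ is $n$-Lipschitz on $D$ and that $z(D)\subseteq B'$. By
\eqref{eq:balls}, the point of $D$ provided by Lemma~\ref{lem:point} belongs to
$U^*$. Moreover, $D$ does not meet $\bd U^*$, because $z(D)$ does not meet $Y$.
As $D$ is connected, $D\subseteq U^*$. In particular $u\in U^*$, and
\eqref{eq:balls} for $y=z(u)$ gives \eqref{eq:good} and the first part of
\eqref{eq:close}. Finally,
\[
 |x-z(u)|\le|x-z(u_0)|+n|u-u_0|\le2n\,|x-z(u_0)|,
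\]
and the infimum over $u_0$ gives the second part of \eqref{eq:close}.
\end{proof}

\subsubsection*{The local model}
Fix a semialgebraic $C^p$-function $\chi$ on $\R^n$ with $\chi=1$ on $B(0,3n\ep)$
and $\chi=0$ outside $B(0,4n\ep)$. For $x=(u,w)\in\Om$ set
\begin{equation}\label{eq:Psi}
 \Psi(x):=\chi\Big(\frac{x-z(u)}{\de(z(u))}\Big)\,h(u)\quad\text{if }u\in U,
 \qquad\Psi(x):=0\quad\text{if }u\notin U.
\end{equation}
Since $h_0=1$, the cutoff factor in \eqref{eq:Psi} is $\Psi_0(x)$. We check that
$\Psi$ is controlled on $\Om\setminus N_{\ep'}(Y)$.

If $\Psi(x)\ne0$, then $|x-z(u)|<4n\ep\,(\de(x)+|x-z(u)|)$. Since
$4n\ep\le\frac15$, this implies $x\in N_{5n\ep}(X)$. Hence $\Psi$ vanishes near
every point of $\Om\setminus N_{6n\ep}(X)$.

Now fix $x\in N_{6n\ep}(X)\setminus N_{\ep'}(Y)$. The maps $z$ and $\de\circ z$
are components of $h$, so $\Psi$ is $C^p$ near $x$, by the claim. The functions
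$y\mapsto y_j-x_j$ and $y\mapsto\de(y)$ are of the form $\la G$, and they are
bounded by $2\de(x)$ on $B_x$. Thus \eqref{eq:good} shows that the derivatives of
order $i$, $0\le i\le p$, of both the numerator and the denominator in
\eqref{eq:Psi} are $\lesssim\de(x)^{1-i}$ in absolute value at $x$. The
denominator is at least $\frac{11}{12}\de(x)$. By the quotient and chain rules,
$|\p^\al\Psi_0(x)|\lesssim\de(x)^{-|\al|}$ for $|\al|\le p$. Together with
\eqref{eq:good} and the Leibniz rule, this is the required estimate for $\Psi$ at
$x$.

Furthermore, $\Psi_0=1$ on $N_\ep(X)\setminus N_{\ep'}(Y)$, because there
\eqref{eq:close} gives
\[
 |x-z(u)|<2n\ep\,\de(x)<3n\ep\,\de(z(u)).
\]

\subsubsection*{Gluing}
By $(\mathbf I_{k-1})$, there is a definable family of maps $H$, controlled on
$\Om$, with $H_0=1$ on $N_{\ep'}(Y)$. On this open set $H\star\Psi$ coincides
with $H$. On its complement in $\Om$, both $H$ and $\Psi$ are controlled. So
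$H\star\Psi$ is controlled on $\Om$. At each point of $N_\ep(X)$ we have $H_0=1$
or $\Psi_0=1$, and hence $(H\star\Psi)_0=1$. This proves $(\mathbf I_k)$ and
Theorem~\ref{thm:smooth}. \qed

\section{Families of Whitney jets}\label{sec:jets}

\subsection{Functions of class \texorpdfstring{$C^{m,\om}$}{C(m,omega)}}

As in \cite{PR}, a \emph{modulus of continuity} is a function
$\om:(0,\infty)\to(0,\infty)$ that is continuous, increasing, and concave and
tends to $0$ at $0$; we put $\om(0):=0$. Our estimates use only that
\begin{equation}\label{eq:om}
 \om(t)\text{ is nondecreasing}\quad\text{and}\quad
 \om(t)/t\text{ is nonincreasing}.
\end{equation}
In particular, $\om(ct)\le c\,\om(t)$ for $c\ge1$. For open $U\subseteq\R^n$, a
function $f\in C^m(U)$ belongs to $C^{m,\om}(U)$ if
\[
 \|f\|_{C^{m,\om}(U)}:=\max_{|\al|\le m}\sup_U|\p^\al f|
 +\max_{|\al|=m}\sup_{x\ne y\in U}\frac{|\p^\al f(x)-\p^\al f(y)|}{\om(|x-y|)}
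\]
is finite. A family of such functions is \emph{bounded} if their norms are.

\subsection{Jets of class \texorpdfstring{$C^{m,\om}$}{C(m,omega)}}

Let $E\subseteq\R^n$ be closed. An \emph{$m$-jet} $F=(F^\al)_{|\al|\le m}$ on $E$
is a tuple of continuous real functions on $E$. A function $f\in C^m(\R^n)$
\emph{extends} $F$ if $\p^\al f=F^\al$ on $E$ for all $|\al|\le m$. The Taylor
polynomial
\[
 T_b(x):=\sum_{|\al|\le m}\frac{F^\al(b)}{\al!}(x-b)^\al,\qquad b\in E,
\]
belongs to the space $\cP_m$ of polynomials of degree $\le m$ on $\R^n$, which we
identify with some $\R^q$ by means of the coefficients.

\begin{definition}[Whitney jets and bounded families]
Let $\|F\|_{m,\om}$ be the least $M\in[0,\infty]$ such that
\begin{equation}\label{eq:W}
 |F^\al(b)|\le M,\qquad
 |F^\al(c)-\p^\al T_b(c)|\le M\,\om(|b-c|)\,|b-c|^{m-|\al|}
\end{equation}
for all $b\in E$, $c\in E\setminus\{b\}$, and $|\al|\le m$. If it is finite, $F$
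is a \emph{Whitney jet of class $C^{m,\om}$}. A family $(F_a)_{a\in A}$ of jets
on sets $E_a$ is \emph{definable} if $(E_a)_{a\in A}$ and all
$(F^\al_a)_{a\in A}$ are definable families. It is \emph{bounded} if
$\sup_{a\in A}\|F_a\|_{m,\om}<\infty$.
\end{definition}

Suppose that \eqref{eq:W} holds. For $b,c\in E$, expansion at $c$ gives
\[
 \p^\be(T_c-T_b)(x)=\sum_{|\ga|\le m-|\be|}
 \big(F^{\be+\ga}(c)-\p^{\be+\ga}T_b(c)\big)\frac{(x-c)^\ga}{\ga!}.
\]
Consequently, for all $\be\in\N^n$ and $t>0$,
\begin{equation}\label{eq:TT}
 |\p^\be(T_c-T_b)(x)|\lesssim M\,\om(t)\,t^{m-|\be|}
 \qquad\text{if }|b-c|\le t\text{ and }|x-c|\le t.
\end{equation}

\section{Bounded definable extension}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. After the definition of the extension in
Step~1, the argument is Whitney's \cite{W}, with \eqref{eq:smooth} in place of
the estimates for his partition of unity; compare \cite[Chapter VI]{S}.

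We may assume that $p\ge m+1$. We put $f_a:=0$ if $E_a=\emptyset$, and so we may
assume that all $E_a$ are nonempty. Dividing $\om$ by $\om(1)$ changes all norms
by a factor of at most $\max\{\om(1),\om(1)^{-1}\}$, so we also assume that
$\om(1)=1$. We omit the index $a$, write $M:=\|F\|_{m,\om}$, and keep the
notation $\Om$, $\de$, $B_x$ of Section~\ref{ssec:proof}. Our goal is an
extension $f$ with $\|f\|_{C^{m,\om}(\R^n)}\lesssim M$.

\subsection*{Step 1: The extension}

For $y\in\R^n$ let $\pi(y)$ be the lexicographically smallest among the points of
$E$ nearest to $y$. Define $P:\Om\to\cP_m$, $y\mapsto P_y$, by
\[
 P_y:=T_{\pi(y)}\quad\text{if }\de(y)\le1,\qquad P_y:=0\quad\text{if }\de(y)>1.
\]
This is a definable family of maps. Let $\tilde P:\Om\to\cP_m$ be given by
Theorem~\ref{thm:smooth}, and set
\begin{equation}\label{eq:f}
 f(x):=\tilde P_x(x)\quad\text{for }x\in\Om,\qquad
 f(x):=F^0(x)\quad\text{for }x\in E.
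\end{equation}
The functions $f$ form a definable family, and $f$ is $C^p$ on $\Om$. If
$\de(x)>2$, then $P=0$ on $B_x$, and \eqref{eq:smooth} gives $\tilde P_x=0$. Thus
$f$ vanishes on the open set $\{\de>2\}$.

\subsection*{Step 2: Comparison with the nearest Taylor polynomial}

We show that
\begin{equation}\label{eq:near}
 |\p^\al f(x)-(\p^\al T_{\pi(x)})(x)|\lesssim M\,\om(\de(x))\,\de(x)^{m-|\al|},
 \qquad x\in\Om,\ |\al|\le p.
\end{equation}
Fix $x\in\Om$, put $b:=\pi(x)$ and $t:=3\de(x)$, and consider the affine
functions
\[
 \ell_\be:\cP_m\to\R,\qquad\ell_\be(Q):=\p^\be(Q-T_b)(x),\qquad|\be|\le p.
\]
They satisfy
\begin{equation}\label{eq:ell}
 |\ell_\be(P_y)|\lesssim M\,\om(t)\,t^{m-|\be|},\qquad y\in B_x.
\end{equation}
Indeed, if $\de(y)\le1$, this is \eqref{eq:TT} with $c=\pi(y)$, since
$|x-c|\le|x-y|+\de(y)\le2\de(x)$ and $|b-c|\le3\de(x)$. If $\de(y)>1$, then $t>1$
and $\om(t)\ge1$, while the first inequality in \eqref{eq:W} gives
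$|\ell_\be(P_y)|=|\p^\be T_b(x)|\lesssim M\,t^{m-|\be|}$.

On $\Om$, the function $f-T_b$ is the restriction to the diagonal of
$(y,y')\mapsto(\tilde P_y-T_b)(y')$. Therefore
\[
 \p^\al(f-T_b)(x)=\sum_{\be\le\al}\binom\al\be\,
 \p^{\al-\be}(\ell_\be\circ\tilde P)(x).
\]
By \eqref{eq:smooth} and \eqref{eq:ell}, the absolute value of each term is
$\lesssim\de(x)^{|\be|-|\al|}M\,\om(t)\,t^{m-|\be|}$. As
$\om(t)\le3\,\om(\de(x))$, this proves \eqref{eq:near}.

\subsection*{Step 3: Regularity and bounds}

For $|\al|\le m$ put $f^\al:=\p^\al f$ on $\Om$ and $f^\al:=F^\al$ on $E$. Then
\begin{equation}\label{eq:all}
 |f^\al(x)-\p^\al T_b(x)|\lesssim M\,\om(|x-b|)\,|x-b|^{m-|\al|},
 \qquad x\in\R^n,\ b\in E.
\end{equation}
For $x\in E$ this is \eqref{eq:W}. For $x\in\Om$ we have $\de(x)\le|x-b|$, and it
follows from \eqref{eq:near} and from \eqref{eq:TT} with $c=\pi(x)$ and
$t=2|x-b|$.

By \eqref{eq:all}, each $f^\al$ is continuous at every $b\in E$. If $|\al|<m$,
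then $f^\al(x)=\p^\al T_b(x)+o(|x-b|)$. So $f^\al$ is differentiable at $b$, with
$\p_if^\al(b)=\p_i\p^\al T_b(b)=f^{\al+(i)}(b)$, where $(i)$ is the $i$-th unit
multi-index. Hence $f\in C^m(\R^n)$ and $\p^\al f=f^\al$; that is, $f$ extends
$F$.

If $\de(x)\le2$, then \eqref{eq:all} with $b=\pi(x)$ and the first inequality in
\eqref{eq:W} give $|\p^\al f(x)|\lesssim M$. Since $f=0$ on $\{\de>2\}$, we
obtain
\begin{equation}\label{eq:sup}
 \sup_{\R^n}|\p^\al f|\lesssim M,\qquad|\al|\le m.
\end{equation}

Finally, let $|\al|=m$ and $x,y\in\R^n$ with $t:=|x-y|>0$. We claim that
\begin{equation}\label{eq:Hoelder}
 |\p^\al f(x)-\p^\al f(y)|\lesssim M\,\om(t).
\end{equation}
If $\de(x)\le2t$, then $x$ and $y$ lie within distance $3t$ of $b=\pi(x)$. As
$\p^\al T_b$ is constant, \eqref{eq:Hoelder} follows from \eqref{eq:all} at $x$
and at $y$. If $\de(x)>2t$, then $\de>t$ on the segment $[x,y]$. Derivatives of
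order $m+1$ annihilate $\cP_m$, so \eqref{eq:near} and \eqref{eq:om} give
\[
 |\nabla\p^\al f|\lesssim M\,\frac{\om(\de)}{\de}\le M\,\frac{\om(t)}{t}
 \qquad\text{on }[x,y],
\]
and \eqref{eq:Hoelder} follows from the mean value theorem.

By \eqref{eq:sup} and \eqref{eq:Hoelder}, we have
$\|f_a\|_{C^{m,\om}(\R^n)}\lesssim\|F_a\|_{m,\om}$ for all $a\in A$.
Theorem~\ref{thm:main} is proved. \qed

\section{Further consequences}\label{sec:further}

Step~1 makes sense for every definable family $(F_a)_{a\in A}$ of $m$-jets on
closed sets $E_a\subseteq\R^n$, and it does not involve $\om$. Fix such a family
and an integer $p\ge m+1$. Let $(f_a)_{a\in A}$ be the definable family
\eqref{eq:f}, with $f_a=0$ if $E_a=\emptyset$; each $f_a$ is $C^p$ outside $E_a$.
This one family also yields the variants of Theorem~\ref{thm:main} given in
\cite[Sections 5.1--5.3]{PR}.

\subsection{Varying the modulus of continuity}

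The constants in Steps 2 and 3 depend only on $n$, $m$, $p$, and the constant in
\eqref{eq:smooth}. So these steps prove the following.

\begin{theorem}\label{thm:om}
There is $C>0$ with the following property. If $a\in A$ and $\om$ is any modulus
of continuity with $\om(1)=1$ and $\|F_a\|_{m,\om}<\infty$, then $f_a$ extends
$F_a$ and $\|f_a\|_{C^{m,\om}(\R^n)}\le C\,\|F_a\|_{m,\om}$.
\end{theorem}

In particular, Theorem~\ref{thm:main} holds for moduli $\om_a$ that depend
arbitrarily on $a$, as long as $\om_a(1)$ stays in a compact subset of
$(0,\infty)$.

\subsection{A local version}

\begin{corollary}\label{cor:local}
There is $C>0$ with the following property. Let $a\in A$, let $R>0$, and let
$\om$ be a modulus of continuity with $\om(1)=1$. Suppose that the restriction of
$F_a$ to $E_a\cap\ol{B(0,5R+4)}$ satisfies \eqref{eq:W} with some $M<\infty$.
Then $f_a$ is $C^m$ on $B(0,R)$, has the jet $F_a$ on $E_a\cap B(0,R)$, and
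satisfies $\|f_a\|_{C^{m,\om}(B(0,R))}\le CM$.
\end{corollary}

\begin{proof}
If $\de>2$ on $B(0,R)$, then this ball misses $E$ and $f$ vanishes on it.
Otherwise $\de\le2R+2$ on $B(0,R)$. Carry out Steps 2 and 3 for points of this
ball, with $b$ in \eqref{eq:all} restricted to $E\cap\ol{B(0,5R+4)}$. The other
points of $E$ that occur lie within distance $2\de(x)\le4R+4$ of some
$x\in B(0,R)$. So \eqref{eq:W} is needed only on $E\cap\ol{B(0,5R+4)}$.
\end{proof}

Thus jets that are locally of class $C^{m,\om}$ have extensions of the same kind,
with local bounds uniform in $a$. Here the extensions are definable on all of
$\R^n$, whereas \cite[Section 5.1]{PR} obtains definability on bounded definable
sets.

\subsection{Jets of class \texorpdfstring{$C^m$}{Cm}}

An $m$-jet $F$ on $E$ is a \emph{Whitney jet of class $C^m$} if the quotients
\begin{equation}\label{eq:quot}
 \frac{|F^\al(c)-\p^\al T_b(c)|}{|b-c|^{m-|\al|}},\qquad b\ne c\in E,\ |\al|\le m,
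\end{equation}
tend to $0$ with $|b-c|$, uniformly on compact subsets of $E$. The last result
contains Theorem~\ref{thm:Cm}. It also contains the uniform version
\cite[Theorem 1.4]{PR}, in which the sets $E_a$ are assumed to be compact.

\begin{corollary}
If $F_a$ is a Whitney jet of class $C^m$, then $f_a$ is $C^m$ and extends $F_a$.
If, in addition, the functions $|F_a^\al|$ and the quotients \eqref{eq:quot} are
bounded by $M$, then $|\p^\al f_a|\le CM$ on $\R^n$ for $|\al|\le m$, with $C$
independent of $a$ and $M$.
\end{corollary}

\begin{proof}
Given a compact subset of $E$, let $\sigma(t)$ be the supremum of $0$ and of the
quotients \eqref{eq:quot} with $b,c$ in this subset and $|b-c|\le t$. Then
$\sigma$ is bounded and nondecreasing, and it tends to $0$ at $0$. Adding $t$ to
its least concave majorant, we get a modulus of continuity $\om$ for which the
restriction of $F$ to the subset is of class $C^{m,\om}$; this is a standard
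device, used also in \cite[Section 5.3]{PR}. After normalizing $\om$, the first
assertion follows from Corollary~\ref{cor:local}, as $R$ is arbitrary.

The additional hypothesis is \eqref{eq:W} with $\om\equiv1$ on $(0,\infty)$. The
derivation of the estimates \eqref{eq:TT}, \eqref{eq:near}, \eqref{eq:all}, and
\eqref{eq:sup} used only \eqref{eq:om} and $\om(1)=1$, which hold for this
function. So \eqref{eq:sup} gives the second assertion.
\end{proof}

\end{document}
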